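\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title{A short proof that the boundary measure of the Brownian disk is a Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metz-Donnadieu proved that the uniform measure on the boundary of the free Brownian disk is a deterministic multiple of the Hausdorff measure with gauge $r^2\log\log(1/r)$. We give a short and elementary proof, which treats the Brownian half-plane at the same time. The Hausdorff measure of a boundary segment depends only on the part of the labelled forest that lies over this segment. By absolute continuity these parts may be taken independent, and the theorem becomes a law of large numbers.
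\end{abstract}

\section*{Introduction}

Boltzmann planar maps with a long boundary converge after rescaling to a random compact metric space $\mathbb D$, the free Brownian disk \cite{AHS,BM,GMdisk}. This space is a quotient of a forest of labelled trees planted along $[0,1]$. The labels measure distances from an interior point in the construction of Bettinelli and Miermont \cite{Bet,BM}, and from a boundary point in that of Le Gall \cite{LGboundary}. The image of $[0,1]$ in the quotient is the boundary $\partial\mathbb D$, and the image of Lebesgue measure is called the uniform measure on $\partial\mathbb D$.

Bettinelli \cite{Bet} showed that $\partial\mathbb D$ has Hausdorff dimension $2$. After Le Gall \cite{LGsphere} had identified the volume of the Brownian sphere as a Hausdorff measure, Metz-Donnadieu \cite{MD} obtained the following result, which we reprove here.

\begin{theorem}\label{main}
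Let $m^h$ be the Hausdorff measure on $\partial\mathbb D$ for the metric of $\mathbb D$ and the gauge $h(r)=r^2\log\log(1/r)$. There is a deterministic $\kappa\in(0,\infty)$ such that the uniform measure on $\partial\mathbb D$ is almost surely equal to $\kappa m^h$.
\end{theorem}

The Brownian half-plane $\mathbb H$ of \cite{BMR,CC,GMhalf} is built in the same way from a forest planted along $\mathbb R$. The next statement is deduced in \cite{MD} from a coupling of $\mathbb H$ with $\mathbb D$. Our argument gives it directly.

\begin{corollary}\label{half}
Almost surely, the uniform measure on $\partial\mathbb H$ is $\kappa$ times the Hausdorff measure with gauge $h$, where $\kappa$ is the constant of Theorem \ref{main}.
\end{corollary}

The proof in \cite{MD} studies balls around the root, and reaches the other boundary points through an invariance under re-rooting derived from the scaling limit of triangulations \cite{AHS}. It also relies on occupation estimates from the theory of the Brownian curve in space, a chaining argument, density theorems for Hausdorff measures and a zero--one law in $\mathbb H$. We use none of these. Besides the definition of $\mathbb D$, we need only the law of the minimum of the Brownian snake, Girsanov's theorem and basic properties of linear Brownian motion.

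The idea is to work away from the root. There the forest is absolutely continuous with respect to a reference forest whose pieces over disjoint segments are independent. Boundary points with low labels act as barriers, so the Hausdorff measure of a segment can be read from the piece over it. An upper bound then makes this measure a sum of $n$ independent terms of size $O(1/n)$, for every $n$, and it must be constant. The same barriers show that the constant is positive.

Several ingredients come from earlier work. Our local pseudo-metrics are a version of the slices of \cite{BM,LGunique}, which are compared with slices of the half-plane by absolute continuity in \cite{BM2}. A similar localisation, at the root, appears in \cite{MD}. Lemma \ref{barrier} is a form of the cactus bound, see \cite{CLM}. The use of independent increments to show that a Hausdorff measure is linear in time is classical \cite{CT,TW}. So is the covering by intervals of unusually small diameter, for which we follow the scheme of L\'evy \cite{Levy} and Talagrand \cite{Tal}.

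Section \ref{prelim} defines the models and the local quantities attached to a segment. Section \ref{estimates} proves two estimates in the reference forest, and Section \ref{proof} derives Theorem \ref{main} and Corollary \ref{half}.

\section{Preliminaries}\label{prelim}

A \emph{segment} is a compact interval $I\subset\mathbb R$ of length $|I|>0$. It is \emph{rational} if its endpoints are. Lebesgue measure is denoted by $\lambda$.

\subsection{The Brownian snake}

We use the formalism of \cite[Section 2.1]{LGboundary}. A snake trajectory $\omega$ codes a compact rooted real tree $T_\omega$, with continuous labels $\ell_\omega:T_\omega\to\mathbb R$ that vanish at the root. It also provides a contour of $T_\omega$, which is a continuous surjection $[0,\sigma(\omega)]\to T_\omega$ starting and ending at the root. Put $W_*(\omega)=\min\ell_\omega$. The Brownian snake excursion measure $\mathbb N_0$ is an infinite measure on snake trajectories that integrates $\min(\sigma,1)$. It satisfies \cite[Section VI.1]{LGbook}
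\begin{equation}\label{min}
\mathbb N_0(W_*\le -r)=\frac{3}{2r^2},\qquad r>0.
\end{equation}

\subsection{Labelled forests and the free Brownian disk}

Let $J$ be $[0,1]$ or $\mathbb R$, let $f:J\to\mathbb R$ be continuous, and let $\mathcal N=\sum_i\delta_{(t_i,\omega^i)}$ be a point measure. We assume that the $t_i$ are distinct and dense in $J$, and that $\sum_{t_i\in I}\sigma(\omega^i)<\infty$ for every segment $I$. The forest $\mathcal F$ is obtained by gluing the root of each $T_{\omega^i}$ to the point $t_i$ of $J$. Its labels are $\ell=f$ on $J$ and $\ell=f(t_i)+\ell_{\omega^i}$ on $T_{\omega^i}$. For $E\subset J$, we write $\mathcal F_E$ for the union of $E$ and of the trees rooted in $E$.

Concatenating the contours of the trees from left to right gives the contour $\pi$ of $\mathcal F$, a surjection from an interval of times onto $\mathcal F$. For $a<b$ in $J$, the set $\pi^{-1}(\mathcal F_{(a,b)})$ is the open interval between the last visit to $a$ and the first visit to $b$.

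Two times $x,y$ are the endpoints of two \emph{arcs}. The inner arc is the closed interval between them, and the outer arc consists of all times that are not strictly between them. A \emph{step} from $u\in\mathcal F$ to $v\in\mathcal F$ is a choice of $x\in\pi^{-1}(u)$, of $y\in\pi^{-1}(v)$ and of one of these two arcs, say $\alpha$. Its cost is
\[
\ell(u)+\ell(v)-2\inf_{\pi(\alpha)}\ell .
\]
A \emph{chain} is a finite sequence of steps, each starting at the point of $\mathcal F$ where the previous one ends, and its cost is the sum of their costs. Let $D(u,v)$ be the infimum of the costs of chains from $u$ to $v$. This is the usual pseudo-metric: the cost of the cheapest step from $u$ to $v$ is the quantity $D^\circ(u,v)$ of \cite{MD}.

Let $\Gamma$ be the projection of $J$ into the metric space $\mathcal F/\{D=0\}$. The boundary of this space is $\Gamma(J)$, and the uniform measure on the boundary is $\Gamma_*\lambda$. As in \cite{MD}, we define the disk by the construction of \cite{LGboundary}.

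\begin{definition}
Let $J=[0,1]$ and $f=\sqrt3R$, where $R$ is a five-dimensional Bessel bridge from $0$ to $0$. Given $f$, let $\mathcal N$ be Poisson with intensity
\begin{equation}\label{intensity}
2\,\mathbf 1_{\{W_*(\omega)>-f(t)\}}\,\mathrm dt\,\mathbb N_0(\mathrm d\omega).
\end{equation}
The free Brownian disk of perimeter $1$ is $\mathbb D=\mathcal F/\{D=0\}$.
\end{definition}

Return to a general forest. For a segment $I\subset J$ and $s,t\in I$, define $D_I(s,t)$ like $D(s,t)$, but allow only inner arcs contained in $\pi^{-1}(\mathcal F_I)$. Then $D_I$ is a pseudo-metric on $I$, and
\begin{equation}\label{monotone}
D\le D_I\le D_{I'}\quad\text{on } I'\times I',\qquad\text{whenever } I'\subset I.
\end{equation}
Costs involve only differences of labels. Hence, for $I=[a,b]$, the pseudo-metric $D_I$ is determined by the \emph{piece over $I$}, namely
\[
\xi_I=\Big(\big(f(a+t)-f(a)\big)_{0\le t\le b-a},\ \sum_{t_i\in I}\delta_{(t_i-a,\omega^i)}\Big).
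\]

\begin{lemma}[Barriers]\label{barrier}
Let $r>0$, and let $a<s<b$ be points of $J$ such that $f(a)\le f(s)-r$ and $f(b)\le f(s)-r$. If $t\in J$ and $D(s,t)<r$, then
\[
a<t<b,\qquad |f(t)-f(s)|<r,\qquad D_{[a,b]}(s,t)=D(s,t).
\]
\end{lemma}

\begin{proof}
A step from $u$ to $v$ along $\alpha$ costs at least $|\ell(u)-\ell(v)|$, and also at least $\ell(u)-\inf_{\pi(\alpha)}\ell$. Consider any chain from $s$ to $t$ of cost less than $r$. Summing these bounds shows that $|f(t)-f(s)|<r$, and that all labels visited along its arcs exceed $f(s)-r$. Thus no arc of the chain visits $a$ or $b$.

In particular, these arcs avoid both endpoints of the open interval $O=\pi^{-1}(\mathcal F_{(a,b)})$. An arc that avoids them and has an endpoint in $O$ is an inner arc contained in $O$. The chain starts in $\mathcal F_{(a,b)}$, so by induction all its arcs are of this kind. Therefore $a<t<b$, and the chain is allowed in the definition of $D_{[a,b]}(s,t)$.
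\end{proof}

\subsection{The Brownian half-plane and the reference forest}

The Brownian half-plane $\mathbb H$ of \cite{CC} is the quotient obtained with $J=\mathbb R$ and $f=\sqrt3X$, where $(X_t)_{t\ge0}$ and $(X_{-t})_{t\ge0}$ are independent five-dimensional Bessel processes started at $0$. Given $f$, the measure $\mathcal N$ is again Poisson with intensity \eqref{intensity}.

In the \emph{reference forest}, we take $J=\mathbb R$ and $f=\sqrt3B$, where $B$ is a two-sided linear Brownian motion, and $\mathcal N$ is an independent Poisson measure with intensity $2\,\mathrm dt\,\mathbb N_0(\mathrm d\omega)$. This is the forest used in \cite{BMR,GMhalf}. Here the law of $\xi_I$ depends only on $|I|$, and pieces over fixed segments with disjoint interiors are independent.

\begin{lemma}\label{ac}
Consider the forest of $\mathbb D$ or of $\mathbb H$, and a segment $I\subset J\setminus\{0,1\}$. The law of $\xi_I$ is absolutely continuous with respect to its law in the reference forest.
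\end{lemma}

\begin{proof}
We use the following form of Girsanov's theorem \cite[Chapter 7]{LS}. On a segment, a Brownian motion with an adapted drift $\beta$ such that $\int\beta_t^2\,\mathrm dt<\infty$ almost surely has a law that is absolutely continuous with respect to Wiener measure. The drift of $R$ is $2/R_t-R_t/(1-t)$, and that of $X$ is $2/X_t$ (we reverse time if $I\subset(-\infty,0)$). Since $R$ and $X$ do not vanish on $I$, these drifts are continuous there. This settles the first component of $\xi_I$.

Given $f$, the atoms of $\mathcal N$ over $I$ form a Poisson measure of intensity $2\,\mathrm dt\,\mathbb N_0(\mathrm d\omega)$ conditioned to have no atom with $W_*(\omega)\le -f(t)$. By \eqref{min}, the conditioning event has probability $\exp(-\int_I3f(t)^{-2}\,\mathrm dt)>0$. The conditional law of the second component is thus absolutely continuous as well, and Fubini's theorem concludes.
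\end{proof}

\subsection{Hausdorff measures}

Only small values of $r$ matter for the gauge. We set $h(r)=r^2\log\log(1/r)$ for $0<r\le e^{-e}$, $h(r)=r^2$ for $r\ge e^{-e}$, and $h(0)=0$. This function is continuous and increasing. The Hausdorff (outer) measure of a subset $E$ of a pseudo-metric space is
\[
\lim_{\varepsilon\downarrow0}\ \inf\Big\{\sum_{j\ge1} h(\diam U_j):\ E\subset\bigcup_{j\ge1}U_j,\ \diam U_j<\varepsilon\Big\}.
\]
It vanishes on points, increases with the pseudo-metric, is countably subadditive, and is additive on sets at positive distance from one another.

We write $m$ for the Hausdorff measure of $(J,D)$ and $m_I$ for that of $(I,D_I)$. For $I=[a,b]$ and $r>0$, the points that have a barrier on each side within $I$ form the compact set
\[
I^r=\Big\{s\in I:\ \min_{[a,s]}f\le f(s)-r\ \text{ and }\ \min_{[s,b]}f\le f(s)-r\Big\},
\]
which increases as $r$ decreases. The two quantities
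\[
M(I)=m_I(I),\qquad M^\circ(I)=\lim_{r\downarrow0}m_I(I^r)
\]
are functions of $\xi_I$ alone, and they control $m$ from both sides.

\begin{proposition}\label{sandwich}
In any forest, if $I_1,\dots,I_n\subset J$ are segments with disjoint interiors, then
\[
\sum_{j=1}^nM^\circ(I_j)\le m(I_1\cup\dots\cup I_n)\le\sum_{j=1}^nM(I_j).
\]
\end{proposition}

\begin{proof}
The upper bound follows from $D\le D_{I_j}$ and subadditivity. For the lower bound, let $s\in I_j^r$ and $t\in J$ satisfy $D(s,t)<r$. By Lemma \ref{barrier} and \eqref{monotone}, the point $t$ lies in the interior of $I_j$ and $D_{I_j}(s,t)=D(s,t)$. Hence the sets $I_j^r$ are at $D$-distance at least $r$ from one another, and $m(I_j^r)=m_{I_j}(I_j^r)$. It follows that $m(I_1\cup\dots\cup I_n)\ge\sum_jm_{I_j}(I_j^r)$, and we let $r\downarrow0$.
\end{proof}

\section{Some estimates for segments and balls}\label{estimates}

Let $\Delta(I)$ be the diameter of $(I,D_I)$. By \eqref{monotone} and the triangle inequality, $\Delta(I\cup I')\le\Delta(I)+\Delta(I')$ for adjacent segments $I$ and $I'$.

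\begin{lemma}\label{diameter}
There is a constant $A\ge1$ such that, in the reference forest, for every segment $I$ and every $r>0$,
\[
\mathbb E[\Delta(I)^4]\le A|I|^2\qquad\text{and}\qquad\mathbb P(\Delta(I)\le r)\ge\exp(-A|I|/r^2).
\]
\end{lemma}

\begin{proof}
Let $N_r$ be the number of trees rooted in $I$ with $W_*\le-r$, and put $\osc_If=\max_If-\min_If$. Given $s<t$ in $I$, cut $[s,t]$ at the roots of these trees. Cross each resulting segment in one step, from the last visit to its left endpoint to the first visit to its right endpoint. Such a step visits only labels larger than $\min_If-r$. Therefore
\begin{equation}\label{cut}
\Delta(I)\le2(N_r+1)(\osc_If+r).
\end{equation}
The variable $N_r$ is independent of $f$ and, by \eqref{min}, is Poisson with mean $3|I|/r^2$. Taking $r=|I|^{1/2}$ and using Brownian scaling gives the first bound.

For the second, \eqref{cut} shows that $\Delta(I)\le r$ as soon as $N_{r/4}=0$ and $\osc_If\le r/4$. The first of these independent events has probability $\exp(-48|I|/r^2)$. The second has probability at least $\exp(-24\pi^2|I|/r^2)$, by the inequality
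\[
\mathbb P\Big(\max_{[0,t]}|B|<\varepsilon\Big)\ge\exp\Big(-\frac{\pi^2t}{8\varepsilon^2}\Big)
\]
with $\varepsilon=r/(8\sqrt3)$. This inequality follows by stopping the martingale $e^{\pi^2t/(8\varepsilon^2)}\cos(\pi B_t/(2\varepsilon))$ when $|B|$ reaches $\varepsilon$.
\end{proof}

\noindent\textbf{Remark on measurability.} The bound \eqref{cut} holds in any forest. In our three models $N_r$ is finite, so every short enough segment $I'\subset I$ has $\Delta(I')\le8r$. Thus $D_I$ and $D$ are continuous on $I\times I$. Hausdorff measures of compact sets can then be computed from finite coverings by finite unions of rational intervals. Each distance is an infimum of a Borel function of finitely many times, taken over all chain lengths, so it is universally measurable. The same follows for $\Delta(I)$, $M(I)$ and $M^\circ(I)$.

\medskip
We turn to the volume of balls, $V_r(s)=\lambda\{t\in[0,1]:D(s,t)<r\}$.

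\begin{lemma}\label{balls}
In the reference forest, for each $s\in[0,1]$, we have $\sup_{r>0}V_r(s)/h(r)<\infty$ almost surely.
\end{lemma}

\begin{proof}
Let $Z$ be the time that $(f(t))_{t\ge0}$ spends in $(-1,1)$ before hitting $-1$. From any point of $[-1,1]$, this process hits $-1$ within one unit of time with probability at least some $p\in(0,1)$. The strong Markov property, applied when the time spent reaches $k$, gives $\mathbb P(Z>k+1)\le(1-p)\mathbb P(Z>k)$. So $Z$ has an exponential tail.

Apply Lemma \ref{barrier}, taking for $a$ and $b$ the nearest points on each side of $s$ at which $f=f(s)-r$. By Brownian scaling, $V_r(s)\le r^2(Z'+Z'')$, where $Z'$ and $Z''$ are distributed as $Z$. Hence, if the constant $K$ is large enough,
\[
\sum_{k\ge2}\mathbb P\big(V_{2^{-k}}(s)>K4^{-k}\log k\big)<\infty.
\]
We have $h(2^{-k})\sim4^{-k}\log k$, and $V_r(s)$ is nondecreasing in $r$ and at most $1$. The result now follows from the Borel--Cantelli lemma.
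\end{proof}

\section{Identification of the Hausdorff measure}\label{proof}

We first bound $M(I)$ in the reference forest, then show that it is constant, and finally return to $\mathbb D$ and $\mathbb H$. Put $C=36A$.

\begin{proposition}\label{upper}
In the reference forest, for each segment $I$, we have $M(I)\le C|I|$ almost surely.
\end{proposition}

\begin{proof}
Let $n$ be a large integer. For $1\le k\le n$, divide $I$ into $n^k$ equal segments, the \emph{cells} of generation $k$, and set
\[
\delta_k=n^{-k}|I|,\qquad r_k^2=\frac{2A\delta_k}{\log n}.
\]
A cell $Q$ of generation $k<n$ is \emph{good} if $\Delta(Q)\le3r_k$. A cell of generation $n$ is \emph{bad} if it lies in no good cell. The maximal good cells and the bad cells cover $I$ and have disjoint interiors.

Fix a cell $Q_n$ of generation $n$, and let $Q_1\supset\dots\supset Q_n$ be the cells containing it. For $k<n$, the cell $Q_k$ consists of $Q_{k+1}$ and of at most two other segments, one on each side. Let $E_k$ be the event that each of these side segments has $\Delta\le r_k$. All side segments have disjoint interiors, so the events $E_k$ are independent, and Lemma \ref{diameter} gives
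\[
\mathbb P(E_k)\ge e^{-A\delta_k/r_k^2}=n^{-1/2},\qquad
\mathbb P(\Delta(Q_{k+1})>r_k)\le\frac{A\delta_{k+1}^2}{r_k^4}\le\frac{(\log n)^2}{n^2}.
\]
If $E_k$ holds and $\Delta(Q_{k+1})\le r_k$, then $Q_k$ is good. For large $n$ we thus have
\begin{equation}\label{bad}
\mathbb P(Q_n\text{ is bad})\le(1-n^{-1/2})^{n-1}+\frac{(\log n)^2}{n}\le n^{-1/2}.
\end{equation}

We now sum $h(\Delta(Q))$ over the covering. For large $n$ we have $\sqrt{\delta_n}\ge e^{-n^2}$, so that
\[
h(x)\le2x^2\log n\qquad\text{for all }x\ge\sqrt{\delta_n}.
\]
Since $r_k\ge\sqrt{\delta_n}$ for $k<n$, a good cell of generation $k$ contributes at most $h(3r_k)\le18r_k^2\log n=C\delta_k$. The maximal good cells together contribute at most $C|I|$. A bad cell $Q$ contributes at most $2(\Delta(Q)^2+\delta_n)\log n$. By the Cauchy--Schwarz inequality, Lemma \ref{diameter} and \eqref{bad}, the total contribution $S_n$ of the bad cells satisfies
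\[
\mathbb E[S_n]\le2(\sqrt A+1)\,|I|\,n^{-1/4}\log n .
\]
So $S_n\to0$ almost surely along a subsequence. Along it the mesh of the covering tends to $0$, because good cells have $\Delta\le3r_1$ and bad cells have $h(\Delta)\le S_n$. By \eqref{monotone}, the $D_I$-diameter of a cell $Q$ is at most $\Delta(Q)$, and the proposition follows.
\end{proof}

\begin{proposition}\label{constant}
There is a deterministic $c\in(0,C]$ such that, in the reference forest, for each rational segment $I$,
\[
M^\circ(I)=M(I)=c|I|\quad\text{almost surely.}
\]
\end{proposition}

\begin{proof}
\emph{The two quantities agree.} By \eqref{monotone} and Proposition \ref{upper}, almost surely $m_I(I')\le M(I')\le C|I'|$ for all rational segments $I'\subset I$. Countable subadditivity gives $m_I\le C\lambda$ on Borel subsets of $I$, whence
\[
m_I(I^r)\le M(I)\le m_I(I^r)+C\lambda(I\setminus I^r).
\]
A fixed interior point $s$ of $I$ almost surely belongs to some $I^r$, because Brownian motion goes below $B_s$ arbitrarily close to $s$ on both sides. By Fubini's theorem, $\lambda(I\setminus I^r)\to0$ almost surely as $r\downarrow0$. Thus $M^\circ(I)=M(I)$.

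\smallskip
\emph{They are deterministic.} Divide $I$ into $n$ equal segments $I_1,\dots,I_n$. Proposition \ref{sandwich}, applied to $I$ alone and then to the $I_j$, now gives
\[
M(I)=m(I)=M(I_1)+\dots+M(I_n)\quad\text{almost surely.}
\]
The terms on the right are independent and lie in $[0,C|I|/n]$. The variance of $M(I)$ is therefore at most $C^2|I|^2/n$ for every $n$, so $M(I)$ is almost surely constant. This constant depends only on $|I|$ and, by the last display, it equals $c|I|$ with $c=\mathbb E[M([0,1])]\le C$.

\smallskip
\emph{The constant is positive.} By Lemma \ref{balls} and Fubini's theorem, there is almost surely an integer $L$ for which
\[
G=\{s\in[0,1]:V_r(s)\le Lh(r)\text{ for all }r>0\}
\]
has positive Lebesgue measure. Let $U\subset[0,1]$ have $D$-diameter $d$ and contain a point $s\in G$. Its outer Lebesgue measure is at most $V_r(s)\le Lh(r)$ for every $r>d$, hence at most $Lh(d)$. Summing over any covering of $G$, we get $c=m([0,1])\ge\lambda(G)/L>0$.
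\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{half}]
Consider the forest of $\mathbb D$ or of $\mathbb H$. The identity in Proposition \ref{constant} is a property of $\xi_I$. By Lemma \ref{ac}, it holds almost surely for all rational segments $I\subset J\setminus\{0,1\}$. Proposition \ref{sandwich} then gives $m(F)=c\lambda(F)$ for every finite union $F$ of such segments.

Since $m$ is countably subadditive and vanishes on points, it follows that $m(E)\le c\lambda(E)$ for every Borel set $E\subset J$. Applying this bound to $F\setminus E$, we also get
\[
m(E)\ge m(F)-m(F\setminus E)\ge c\lambda(F\cap E).
\]
Letting $F$ increase to $J\setminus\{0,1\}$ yields $m(E)=c\lambda(E)$.

Finally, $\Gamma$ is continuous and maps $(J,D)$ onto the boundary, preserving distances. The Hausdorff measure of a Borel subset $E'$ of the boundary is thus $m(\Gamma^{-1}(E'))=c\,\Gamma_*\lambda(E')$. Both statements follow, with $\kappa=1/c$.
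\end{proof}

\end{document}
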